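\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\title{\bf Extensivity and locality for black holes\\ in cavities of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Borsboom and Visser showed that large (AdS-)Schwarzschild black holes in a round cavity are extensive when the area of the wall is taken as the volume. We remove the assumptions of spherical symmetry and staticity. For every stationary wall geometry with closed sections, in any dimension $d\ge4$ and for $\Lambda\le0$, we prove that a sufficiently large cavity contains an exact vacuum black hole with the prescribed wall metric and temperature. Its free energy has a local expansion to all orders, and the contributions of separated regions add up to exponentially small errors. For non-rotating walls at uniform temperature the extensive term is independent of shape and topology, and we obtain all corrections through four derivatives. At $\Lambda=0$ the free energy is just as local as in AdS. The leading heat capacity is then fixed by the total scalar curvature of the wall, and rotation makes the internal energy extensive.
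\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Extensivity and the shape of the cavity.}
For ordinary matter, a thermodynamic limit requires more than linear growth along one family of containers. The limiting free energy density should not depend on the shape of the container, and distant regions should contribute additively. We ask whether black holes have a thermodynamic limit in this stronger sense.

Borsboom and Visser \cite{BV} interpret the area of York's cavity wall \cite{York} as the volume $V$ of a system living on the wall. For round cavities they find that the free energy of the large black hole becomes extensive as $V\to\infty$ at fixed temperature. In Anti-de Sitter (AdS) space with curvature radius $L$ the energy also becomes extensive, with leading part
\begin{equation}\label{Eext}
E_{\rm ext}(S,V)=\frac{(d-2)V}{8\pi GL}\left(1-\sqrt{1-\left(\frac{4GS}{V}\right)^{\frac{d-1}{d-2}}}\right).
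\end{equation}
At $\Lambda=0$ the energy is subextensive, which they take to suggest an obstruction to a local dual theory. They leave open the rotating case, and the question whether finite-size corrections at a Dirichlet wall have an effective description.

\paragraph{Large black holes in an arbitrary cavity.}
For a general wall no explicit solutions are available, and the Dirichlet problem for the Einstein equation is not elliptic. The black holes therefore have to be constructed first. We do this for any stationary wall, once its size $\lambda$ is large enough. We then show that the free energy is an integral of local invariants of the wall to every order in $1/\lambda$, and that it is additive up to errors of order $e^{-c\lambda}$. The theorem is stated in Section~\ref{sec:setup} and proved in Sections~\ref{sec:constr} and~\ref{sec:local} and Appendix~\ref{app}. It concerns classical gravity and does not assume a holographic duality.

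\paragraph{AdS versus flat space.}
In AdS we find that \eqref{Eext} holds for every shape and topology, and we determine the first three corrections. At $\Lambda=0$ a non-rotating wall at uniform temperature has, without a reference term,
\begin{equation}\label{Fflat}
F=-\frac{TV}{4G}-\frac{1}{64\pi^2GT}\int R\,dV-\frac{1}{2048\pi^4GT^3}\int R_{ab}R^{ab}\,dV+\cO(\lambda^{d-8})
\end{equation}
in every dimension, where $R_{ab}$ is the Ricci tensor of a section of the wall. The flat-space energy is subextensive because the first term is linear in $T$, and not because additivity fails. Once the black hole rotates, the energy is extensive (Section~\ref{sec:rot}).

\section{Previous approaches}

\subsection{Explicit solutions and derivative expansions}

Most results on black holes in cavities use symmetric solutions \cite{York,BCM,AG}, including the recent study of response functions in \cite{BV2}. Distorted static black holes in the canonical ensemble were considered in \cite{Zas}. Extensivity with rotation is discussed in \cite{Quyet} by cutting Kerr-AdS at a fixed Boyer-Lindquist radius, so that the shape of the wall changes with the state. For conformal boundary conditions, symmetric solutions have been compared with a local thermal effective action in \cite{BSS,RotCBC}.

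The form of our expansion is the one expected of a hydrostatic partition function \cite{Banerjee,Jensen}. The fluid/gravity correspondence builds bulk metrics as formal derivative series, at the AdS boundary \cite{BHMR}, at a finite cutoff \cite{Brattan}, and in flat space \cite{BKLS,Compere}. The planar equations of state used below are known from this work. Large rotating AdS black holes were described as fluids in \cite{BLLM}, and the two-derivative partition function of the flat-space fluid was studied in \cite{MO}. These constructions do not show that an exact solution lies behind the series, nor do they bound the remainder. To our knowledge those two steps, the exponential additivity, and the four-derivative terms for a general Dirichlet wall are new.

\subsection{The Dirichlet problem}

Anderson \cite{Anderson} showed that Dirichlet data are not elliptic, whereas the conformal class together with a positively weighted trace of the extrinsic curvature is. Witten \cite{Witten} observed that the Dirichlet problem behaves better when the Brown-York tensor is definite. An and Anderson \cite{AA} proved local-in-time well-posedness under the Lorentzian analog of this condition. We build on these ideas by imposing a modified Gauss equation as a boundary condition. Using the Gauss equation to regain derivatives goes back to the Weyl embedding problem \cite{Nirenberg}. Our gauge fixing is the DeTurck method, as applied to stationary black holes in \cite{AKW}.

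\section{Quasi-local thermodynamics of a general wall}\label{sec:setup}

\subsection{Wall data and free energy}

We write $n=d-2\ge2$, $m=n+1$ and $\ell=1/L\ge0$, so that the Einstein equation is $R_{\mu\nu}=-m\ell^2g_{\mu\nu}$. Flat space corresponds to $\ell=0$. Let $\Sigma$ be a closed $n$-manifold with a smooth metric $\sigma$, a smooth function $N>0$ and a smooth one-form $A$. The wall of size $\lambda$ has metric
\begin{equation}\label{wall}
\gamma_\lambda=-N^2(dt+\lambda A)^2+\lambda^2\sigma ,
\end{equation}
and we put $dV=\lambda^n d\mathrm{vol}_\sigma$. We look for a black hole whose horizon is generated by $\xi=\partial_t$, with surface gravity $\kappa=2\pi T$. The Tolman temperature on the wall is $\Theta=T/N$. The large-system limit is $\lambda\to\infty$ at fixed $(T,\sigma,N,A)$.

In terms of $\theta=i\kappa t$, with period $2\pi$, the wall metric reads
\begin{equation}
\gamma_\lambda=b^2(d\theta+\cA)^2+\lambda^2\sigma,\qquad b=\frac{1}{2\pi\Theta},\qquad \cA=i\kappa\lambda A .
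\end{equation}
The bulk manifold is $\D\times\Sigma$, with $\D$ a disc whose center is the horizon. The free energy is $F=TI$, where
\begin{equation}\label{action}
I=-\frac1{16\pi G}\int(R-2\Lambda)-\frac1{8\pi G}\oint(K-n\ell).
\end{equation}
We use the standard relations for regular stationary solutions \cite{BMY,BY},
\begin{equation}\label{HJ}
F=E_\xi-TS,\qquad \delta F=-S\,\delta T-\frac12\int N\tau^{ij}\delta\gamma_{ij}\,dV .
\end{equation}
Here $S$ is the horizon area over $4G$, $\tau^{ij}$ is the Brown-York tensor of \eqref{action}, and $E_\xi$ is its charge along $\xi$.

A general wall need not embed in flat space or AdS, so we use the counterterm $n\ell$ in place of background subtraction. For a sphere of radius $r_B$, the energy and free energy of \cite{BV} exceed ours by
\begin{equation}\label{ref}
\frac{nV}{8\pi G}\left(\sqrt{\ell^2+r_B^{-2}}-\ell\right),
\end{equation}
which is subextensive and independent of $T$.

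\subsection{The planar solution}

The local model is the black brane on $\D\times\mathbb R^n$,
\begin{equation}\label{brane}
d\rho^2+u^2d\theta^2+w^2dz^adz^a,\qquad
w=x\cosh^{2/m}\frac{m\ell\rho}{2},\qquad u=\frac{2w'}{m\ell^2x}.
\end{equation}
For $\ell=0$ it is $u=\rho$, $w=x=1$. The function $u$ increases from $0$ to $\infty$, so $u(\rho_B)=b$ fixes the position of the wall. The condition $w(\rho_B)=1$ then fixes $x$. For $\ell>0$ this gives
\begin{equation}\label{xT}
\Theta=\frac{m\ell x}{4\pi Y},\qquad Y=\sqrt{1-x^m}.
\end{equation}
The densities of entropy, energy and free energy, and the pressure, are
\begin{equation}\label{eos}
s(\Theta)=\frac{x^n}{4G},\qquad e(\Theta)=\frac{n\ell(1-Y)}{8\pi G},\qquad f(\Theta)=e-\Theta s=-P(\Theta).
\end{equation}
For $\ell=0$ they reduce to $s=1/4G$, $e=0$ and $P=\Theta/4G$. We also define
\begin{equation}
p=\frac{u'}u,\qquad q=\frac{w'}w,\qquad D=p-q,\qquad H=p+(n-1)q,\qquad \mu=uw^n .
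\end{equation}
Then $p,H>0$, and the Einstein equation gives
\begin{equation}\label{bg}
\begin{gathered}
p'=-DH,\qquad H'=-Dp,\qquad H^2-p^2=(n-1)m\ell^2,\\
\mu D=x^n,\qquad (\mu H)'=nm\ell^2\mu .
\end{gathered}
\end{equation}

\subsection{Main result}

Assign weight $i$ to $\nabla^iN$, weight $i+1$ to $\nabla^i dA$, and weight $i+2$ to $\nabla^i\mathrm{Riem}(\sigma)$. A \emph{local invariant of weight $j$} is an $O(n)$-invariant polynomial of total weight $j$ in these tensors, with coefficients that are smooth functions of $N$ and $T$.

\begin{theorem}
Let $d\ge4$, $\ell\ge0$ and $T>0$, and let $(\Sigma,\sigma,N,A)$ be any wall data. For all sufficiently large $\lambda$ the following statements hold.
\begin{description}
\item[(E) Existence.] There is a smooth stationary vacuum solution extending from a bifurcate Killing horizon, with section $\Sigma$ and surface gravity $2\pi T$, to a wall whose induced metric is exactly $\gamma_\lambda$. It is static if $A=0$.
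\item[(L) Locality.] There are local invariants $\mathfrak f_j$ of weight $2j$, depending only on $d$, $\ell$ and $G$, such that for every $M$
\begin{equation}\label{expansion}
F=\sum_{j=0}^{M}\lambda^{n-2j}\int_\Sigma N\,\mathfrak f_j\,d\mathrm{vol}_\sigma+\cO(\lambda^{n-2M-2}),\qquad \mathfrak f_0=f(T/N).
\end{equation}
The expansion may be differentiated in $T$ and in parameters of the wall data.
\item[(P) Pressure.] Up to $\cO(\lambda^{-2})$, the Brown-York tensor is that of a perfect fluid with velocity $\xi/N$, energy density $e(\Theta)$ and pressure $P(\Theta)$.
\item[(A) Additivity.] Modify $(\sigma,N,A)$ smoothly on two disjoint closed sets $U_1,U_2\subset\Sigma$. Let $F_1$, $F_2$ and $F_{12}$ be the free energies with the first, the second and both modifications. Then there are $C,c>0$, independent of $\lambda$, with
\begin{equation}\label{add}
|F_{12}-F_1-F_2+F|\le Ce^{-c\lambda}.
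\end{equation}
\end{description}
The lower bound on $\lambda$ and the error estimates are uniform on compact smooth families of data.
\end{theorem}

\section{Construction of the black holes}\label{sec:constr}

\subsection{An elliptic form of the Dirichlet problem}

Let $\hat\rho=\rho/\rho_B$ be the radial coordinate on the unit disc. Inserting the local value of $b$ in \eqref{brane} gives a reference metric with the correct wall geometry,
\begin{equation}
g_0=\rho_B^2\,d\hat\rho^2+u^2(d\theta+\cA)^2+w^2\lambda^2\sigma .
\end{equation}
We seek $g=g_0+h$, with $h$ smooth and invariant under rotations of the disc.

All tensors are described by their components in the coframe obtained by replacing $d\theta$ with $d\theta+\cA$. In Cartesian coordinates on $\D$ this is the smooth coframe $dX^1-X^2\cA$, $dX^2+X^1\cA$. Norms of components are taken with the product of the Euclidean metric on $\D$ and $\lambda^2\sigma$. For real $\cA$, shifts of $\theta$ by functions on $\Sigma$ show that the equations for the components contain $\cA$ only through $d\cA$. This is a polynomial identity, so it also holds for imaginary $\cA$. In our norms $db$ and $d\cA$ are $\cO(\lambda^{-1})$, the curvature of $\Sigma$ is $\cO(\lambda^{-2})$, and each further derivative of these quantities gives another factor $\lambda^{-1}$.

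Let $W^\mu=g^{\alpha\beta}(\Gamma[g]-\Gamma[g_0])^\mu_{\alpha\beta}$. Let $\gamma$ be the metric induced by $g$ on the wall, and define $\phi$ by $me^{2\phi}=\gamma_\lambda^{ij}\gamma_{ij}$. In the bulk we impose
\begin{equation}\label{bulk}
R_{\mu\nu}+m\ell^2g_{\mu\nu}-\nabla_{(\mu}W_{\nu)}=0 .
\end{equation}
On the wall we impose, in a fixed unit of length,
\begin{equation}\label{bc}
W=0,\qquad \gamma=e^{2\phi}\gamma_\lambda,\qquad
e^{2\phi}\left(K^2-K_{ij}K^{ij}-nm\ell^2\right)=R[\gamma_\lambda]-\phi .
\end{equation}
These are $d+(\frac12m(m+1)-1)+1=\frac12d(d+1)$ conditions, one for each component of $h$. The last one replaces $\phi=0$, which will be recovered in Section~\ref{sec:recover}.

We write \eqref{bulk} and \eqref{bc} as $\cP(h)=0$. For an integer $r>d/2$, we regard $\cP$ as a map from the invariant tensors in $\mathcal X=H^{r+2}$ to
\begin{equation}
\mathcal Y=H^r\times H^{r+1/2}\times H^{r+3/2}\times H^{r+1/2},
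\end{equation}
where the last three Sobolev spaces are on the wall. The geometry is bounded uniformly in $\lambda$, so the Sobolev embedding, trace and product estimates hold with uniform constants.

\subsection{Invertibility of the linearized problem}

Let $\cL_b$ be the linearization of $\cP$ about the brane \eqref{brane}, and let $\cL_b(k)$ be its restriction to invariant modes proportional to $e^{ik\cdot z}$.

\begin{lemma}\label{lem1}
The operator $\cL_b(k)$ is invertible for every $k\in\mathbb R^n$. The operator $\cL_b:\mathcal X\to\mathcal Y$ on $\D\times\mathbb R^n$ is invertible, uniformly for $b$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Appendix~\ref{app} shows that $\cL_b(k)$ is injective. Its bulk part is of Laplace type on the disc, so it has index zero when the boundary values of $h$ are prescribed. Invariant boundary values form a space of dimension $d(d+1)/2$. Replacing them by the linearization of \eqref{bc} is therefore a finite-rank change. The index remains zero, and $\cL_b(k)$ is invertible.

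Next we check the Lopatinski-Shapiro condition. Near the wall invariant tensors are functions of $(\rho,z^a)$, so only covectors with $k_\theta=0$ occur. Freeze the coefficients, keep the principal parts, and take a solution $h=\hat h\,e^{ik\cdot z-|k|\nu}$ with $k\neq0$, where $\nu$ is the inward distance.

The linearized $W$ has the same exponential form and vanishes at $\nu=0$, so it vanishes everywhere. Thus $h$ solves the linearized Einstein equation in flat space, and the Gauss equation gives $\delta R[\gamma]=2nk^2\phi=0$. Hence all tangential components $\hat h_{ij}$ vanish. Now $W=0$ gives $\hat h_{\nu j}=-ik_j\hat h_{\nu\nu}/2|k|$, so that $\delta K_{ij}$ is a nonzero multiple of $k_ik_j\hat h_{\nu\nu}$. The last boundary condition becomes
\begin{equation}
(K\gamma^{ab}-K^{ab})k_ak_b\,\hat h_{\nu\nu}=H(\rho_B)\,k^2\,\hat h_{\nu\nu}=0 .
\end{equation}
Since $H>0$, we get $\hat h=0$, as required.

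The elliptic estimates of \cite{ADN}, summed over unit cells, now give $\|h\|_{\mathcal X}\le C(\|\cL_bh\|_{\mathcal Y}+\|h\|_{L^2})$. If the Fourier transform of $h$ is supported in $|k|\ge k_0$ with $k_0$ large, the last term can be absorbed on the left. For $|k|\le k_0$, the inverse of $\cL_b(k)$ is continuous in $(b,k)$ and hence bounded. It follows that $\|h\|_{\mathcal X}\le C\|\cL_bh\|_{\mathcal Y}$. The range is therefore closed. It contains all data of compact Fourier support, so it is all of $\mathcal Y$.
\end{proof}

\begin{lemma}\label{lem2}
If $h=\cO(\lambda^{-1})$ in $C^{r+2}$, then for large $\lambda$ the linearization $\cL$ of $\cP$ at $h$ has an inverse bounded independently of $\lambda$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ with bounded overlap by balls of radius $\lambda^{1/2}$ in the metric $\lambda^2\sigma$. Choose subordinate cutoffs with $\sum\chi_i^2=1$ whose derivatives are $\cO(\lambda^{-1/2})$. In normal coordinates on the $i$th ball, the coefficients of $\cL$ and their derivatives differ by $\cO(\lambda^{-1/2})$ from those of $\cL_{b_i}$, where $b_i$ is the value of $b$ at the center. The commutators $[\cL,\chi_i]$ are of the same order. Put $Q=\sum_i\chi_i\cL_{b_i}^{-1}\chi_i$. Summing squared norms over the balls shows that $Q$ is uniformly bounded, and that $\cL Q-1$ and $Q\cL-1$ have norm $\cO(\lambda^{-1/2})$. A Neumann series gives the inverse.
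\end{proof}

\subsection{From the formal series to an exact solution}

Insert $h=\sum_{j\ge1}\lambda^{-j}h_j$ into $\cP(h)=0$, where the components of $h_j$ do not depend on $\lambda$. Every derivative along $\Sigma$ carries a factor $\lambda^{-1}$, and the equation of order zero holds because \eqref{brane} is Einstein. At order $j$ we obtain, separately over each point of $\Sigma$,
\begin{equation}\label{recursion}
\cL_b(0)\,h_j=\text{terms built from }h_1,\dots,h_{j-1}\text{ and the wall data}.
\end{equation}
By Lemma~\ref{lem1} this has a unique smooth solution. The inverse of $\cL_b(0)$ is smooth in $b$ and commutes with $O(n)$. By induction, $h_j$ is a universal $O(n)$-covariant polynomial of weight $j$ in the wall data, with coefficients smooth in $N$, in $T$ and on the disc.

Let $h^{(M)}$ be the sum of the first $M$ terms. Then $\cP(h^{(M)})=\cO(\lambda^{-M-1})$ pointwise, together with all derivatives. Since the volume is of order $\lambda^n$,
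\begin{equation}
\|\cP(h^{(M)})\|_{\mathcal Y}\le C\lambda^{n/2-M-1}.
\end{equation}
Take $M>n/2$, and let $\cL$ be the linearization at $h^{(M)}$. By Lemma~\ref{lem2} and the product estimates, the map $v\mapsto v-\cL^{-1}\cP(h^{(M)}+v)$ is a contraction on a ball in $\mathcal X$ of small radius independent of $\lambda$. Hence $\cP(h)=0$ has exactly one solution in this ball, and it obeys
\begin{equation}\label{error}
\|h-h^{(M)}\|_{\mathcal X}\le C\lambda^{n/2-M-1}.
\end{equation}
The solution is smooth by elliptic regularity. By uniqueness it does not depend on $M$ or $r$ once $\lambda$ is large. Applying \eqref{error} with larger $M$ and $r$, followed by Sobolev embedding, we conclude that
\begin{equation}\label{pointwise}
h=h^{(M)}+\cO(\lambda^{-M-1})\quad\text{in }C^r,\ \text{for every }M\text{ and }r .
\end{equation}
The implicit function theorem gives smooth dependence on parameters. Differentiating the equations for $h$ and $h^{(M)}$ in a parameter and applying Lemma~\ref{lem2} gives \eqref{pointwise} for the parameter derivatives as well.

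\subsection{Recovering the Einstein equation and the wall metric}\label{sec:recover}

Since $\cA$ is imaginary, the problem is invariant under complex conjugation combined with $\theta\to-\theta$. By uniqueness so is $g$. Components with one leg along $d\theta+\cA$ are thus imaginary, and all others are real. In particular $\phi$ is real.

The contracted Bianchi identity applied to \eqref{bulk} gives $\nabla^2W_\mu+R_\mu{}^\nu W_\nu=0$, with $W=0$ on the wall. The planar model of this operator is $\nabla^2-m\ell^2$ with Dirichlet conditions, which is invertible by the Poincar\'e inequality on the disc. The patching argument of Lemma~\ref{lem2} applies unchanged and gives $W=0$. So $g$ is Einstein.

The Gauss equation now identifies the bracket in \eqref{bc} with $R[e^{2\phi}\gamma_\lambda]$. Using the conformal transformation of the scalar curvature, the last boundary condition becomes
\begin{equation}
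2n\,b^{-1}\nabla^a(b\nabla_a\phi)+n(n-1)|\nabla\phi|^2=\phi
\end{equation}
on $(\Sigma,\lambda^2\sigma)$. At a maximum of $\phi$ this gives $\phi\le0$, and at a minimum it gives $\phi\ge0$. Therefore $\phi=0$ and $\gamma=\gamma_\lambda$.

Finally, substitute $\theta=i\kappa t$. By the reality property the metric becomes real, and it is Lorentzian because its components are close to those of the brane. A smooth invariant tensor is polynomial in $X^1,X^2$ and the coframe, with coefficients smooth in $(X^1)^2+(X^2)^2$. Setting $X^2=iX^0$ thus gives a metric that is smooth on the closed wedge $X^1\ge|X^0|$. The wedge is bounded by a bifurcate Killing horizon of surface gravity $\kappa$. If $A=0$, the reflection $\theta\to-\theta$ alone is a symmetry, so the solution is static. This proves (E).

\section{Locality and additivity}\label{sec:local}

\paragraph{The local expansion.}
Insert \eqref{pointwise} into \eqref{action} and integrate over the disc. At relative order $\lambda^{-j}$ the result is the integral over $\Sigma$ of a local invariant of weight $j$. The leading density is the brane action $2\pi bf(\Theta)$, which gives $\mathfrak f_0$.

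In each of the tensors $\nabla^iN$ and $\nabla^i\mathrm{Riem}$, the weight and the number of indices have the same parity. In $\nabla^idA$ they have opposite parity. An $O(n)$-invariant of odd weight is therefore odd in $A$. But the density is even in $A$, because $\theta\to-\theta$ maps the problem with $A$ to the problem with $-A$. Only even weights remain, which proves (L). The same argument applies to the horizon area, so
\begin{equation}\label{S}
S=\int s(\Theta)\,dV+\cO(\lambda^{n-2}).
\end{equation}

\paragraph{The pressure.}
At order zero $\tau^{ij}$ is that of the brane. At weight one the available tensors are $dN$ and $dA$, and neither gives a scalar or a symmetric two-tensor. The momentum density must be odd in $A$, so it cannot be proportional to $dN$. The first correction thus has weight two, which proves (P).

\paragraph{Exponential additivity.}
Interpolate linearly to the two modifications, with parameters $t_1,t_2\in[0,1]$. The combination in \eqref{add} equals $\int\partial_1\partial_2F\,dt_1dt_2$. By \eqref{HJ}, $\partial_1F$ is an integral of the Brown-York tensor over $U_1$. The wall data on $U_1$ do not depend on $t_2$, so
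\begin{equation}\label{mixed}
|\partial_1\partial_2F|\le C\lambda^n\,\|\partial_2h\|_{C^1(\D\times U_1)} .
\end{equation}
Moreover $\cL\,\partial_2h=\mathcal S$, where $\cL$ is the linearization at the solution, and the source $\mathcal S$ is supported over $U_2$ and has norm $\cO(\lambda^{n/2})$.

We use an exponential weight, as in \cite{CT}. Choose a smooth function $\omega$ on $\Sigma$ that equals $1$ near $U_1$ and $0$ near $U_2$. All derivatives of $\delta\lambda\omega$ in the metric $\lambda^2\sigma$ are $\cO(\delta)$. Hence $e^{\delta\lambda\omega}\cL e^{-\delta\lambda\omega}-\cL$ has norm $\cO(\delta)$, uniformly in $\lambda$. For a small fixed $\delta>0$ the conjugated operator is still uniformly invertible, and so
\begin{equation}
\|e^{\delta\lambda\omega}\partial_2h\|_{\mathcal X}\le C\lambda^{n/2}.
\end{equation}
With \eqref{mixed} this proves (A) for any $c<\delta$, and completes the proof of the theorem.

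\section{Extensivity of static black holes}\label{sec:static}

In this Section $N=1$ and $A=0$. Curvatures refer to the physical metric $\lambda^2\sigma$, and $\hat R_{ab}$ is the traceless Ricci tensor. By (L) and (P), $F/V\to f(T)$ for every shape, and the stress tends to the uniform and isotropic pressure $P=-f$.

\subsection{Subextensive corrections}

There is now no tensor of weight one, so $h_1=0$. The only source in \eqref{recursion} at weight two is the Ricci tensor. Thus $h_2$ is pointwise linear in $R_{ab}$, and has no components with exactly one index along $\Sigma$.

Each $h_j$ preserves the wall metric, and the action is stationary at $g$ under such variations. Therefore $I[g]$ and $I[g_0+\lambda^{-2}h_2]$ differ by $\cO(\lambda^{n-6})$. In the latter, the only terms below weight six with derivatives along $\Sigma$ are linear in $\nabla\nabla h_2$, and they integrate to zero. It follows that
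\begin{equation}\label{Fstatic}
F=\int\left(f+f_1R+f_2R^2+f_3\hat R_{ab}\hat R^{ab}\right)dV+\cO(\lambda^{n-6}),
\end{equation}
with universal functions $f_i(T)$. The Weyl tensor of the wall does not enter at this order.

\paragraph{Scalar curvature terms.}
These can be read off from a round wall. By uniqueness our solution is then spherically symmetric, so by Birkhoff's theorem it is (AdS-)Schwarzschild. By \eqref{S} it is the large black hole. Put $\varkappa=r_B^{-2}=R/n(n-1)$ and $x=r_h/r_B$. The free energy \cite{York,BCM} is the stationary value in $x$ of
\begin{equation}\label{offshell}
\mathcal F=\frac{8\pi GF}{V}=n\ell-nZ-\kappa x^n,\qquad Z^2=\ell^2(1-x^m)+\varkappa(1-x^{n-1}).
\end{equation}
The stationarity condition is the Tolman relation
\begin{equation}\label{tolman}
2\kappa Z=m\ell^2x+(n-1)\varkappa/x .
\end{equation}

\paragraph{Traceless term.}
Write the traceless part of the correction as $h_{ab}=2w^2\psi_{ab}(\rho)$. It obeys $(\mu\psi_{ab}')'=\mu w^{-2}\hat R_{ab}$ and vanishes on the wall. Regularity at the horizon gives $\psi_{ab}'=\hat R_{ab}\,j/\mu$, with $j(\rho)=\int_0^\rho uw^{n-2}d\rho$. Its contribution to the action per unit volume is
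\begin{equation}
\frac1{8G}\int_0^{\rho_B}\mu\left(\psi'_{ab}\psi'^{ab}+2w^{-2}\hat R^{ab}\psi_{ab}\right)d\rho .
\end{equation}
Integrating the second term by parts, we find
\begin{equation}\label{f3}
8\pi Gf_3=-\frac\kappa2\int_0^{\rho_B}\frac{j^2}{\mu}\,d\rho<0 .
\end{equation}

\subsection{Negative cosmological constant}

Let $x$ and $Y$ be given by \eqref{xT}, and put
\begin{equation}
a=1-x^{n-1},\qquad B=a-\frac{2(n-1)Y^2}{mx^2}.
\end{equation}
At $\varkappa=0$ we have $Z=\ell Y=2\kappa Y^2/mx$, and the partial derivatives of \eqref{offshell} are
\begin{equation}
\begin{aligned}
\mathcal F_\varkappa&=-\frac{na}{2Z},& \mathcal F_{\varkappa\varkappa}&=\frac{na^2}{4Z^3},\\
\mathcal F_{\varkappa x}&=-\frac{n\kappa x^{n-1}B}{2Z^2},\quad& \mathcal F_{xx}&=\frac{n\kappa x^{n-2}(Z+\kappa x^n)}{Z}.
\end{aligned}
\end{equation}
The stationary value has first derivative $\mathcal F_\varkappa$ and second derivative $\mathcal F_{\varkappa\varkappa}-\mathcal F_{\varkappa x}^2/\mathcal F_{xx}$. In \eqref{f3} we change variable to $w$, using $w'^2=\ell^2(w^2-x^mw^{1-n})$ and $u=w'/(\kappa\ell Y)$. The results are
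\begin{align}
8\pi Gf_1&=-\frac{a}{2(n-1)\ell Y},\\
8\pi Gf_2&=\frac{1}{8n(n-1)^2\ell^3Y^3}\left[a^2-\frac{mx^mB^2}{2+(n-1)x^m}\right],\\
8\pi Gf_3&=-\frac{1}{2(n-1)^2\ell^3Y}\int_x^1\frac{(w^{n-1}-x^{n-1})^2}{w\,(w^m-x^m)}\,dw .
\end{align}
In four dimensions $\hat R_{ab}=0$ and $\int R\,dV=4\pi\chi$, with $\chi$ the Euler number. The first correction is then topological, and the shape first enters through $\int R^2dV$.

The function $s(T)$ has positive derivative and ranges over $(0,1/4G)$. For large $\lambda$ the heat capacity is therefore positive, and we may take the Legendre transform of \eqref{Fstatic}. At any fixed $S/V$ in this range,
\begin{equation}
E=E_{\rm ext}(S,V)+f_1(T)\int R\,dV+\cO(\lambda^{n-4}),\qquad s(T)=S/V .
\end{equation}
Here $E_{\rm ext}=Ve(T)$ is precisely \eqref{Eext}. The extensive energy of \cite{BV}, and with it the Euler relation $E_{\rm ext}=TS-PV$, thus holds for walls of every shape and topology.

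\subsection{Vanishing cosmological constant}

For $\ell=0$, Eqs.~\eqref{offshell} and \eqref{tolman} give
\begin{equation}
x=1-\frac{(n-1)\varkappa}{4\kappa^2}+\cO(\varkappa^2),\qquad \frac{d\mathcal F}{d\varkappa}=-\frac{n(n-1)}{4\kappa x}.
\end{equation}
In \eqref{f3} we have $\mu=\rho$, $j=\rho^2/2$ and $\rho_B=1/\kappa$. Hence
\begin{equation}
8\pi Gf_1=-\frac1{4\kappa},\qquad 8\pi Gf_2=-\frac{1}{32n\kappa^3},\qquad 8\pi Gf_3=-\frac1{32\kappa^3}.
\end{equation}
The last two terms combine into $R_{ab}R^{ab}$, which proves \eqref{Fflat}. The dimension drops out, as it must, since flat directions can be added to any Ricci-flat solution. This checks two independent computations against each other.

For a round wall in $d=4$, adding \eqref{ref} to \eqref{Fflat} gives
\begin{equation}
F=-\frac{TV}{4G}+\frac{V^{1/2}}{2\sqrt\pi G}-\frac1{8\pi GT}-\frac{1}{64\pi^2GT^3V}+\cO(V^{-2}),
\end{equation}
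in agreement with \cite{BV}. The $V^{1/2}$ term dominates the energy found there. It is the only term that does not fit the local expansion, and it comes entirely from the background subtraction.

Differentiating \eqref{Fflat} twice gives the heat capacity
\begin{equation}
C_V=\frac{1}{32\pi^2GT^2}\int R\,dV+\frac{3}{512\pi^4GT^4}\int R_{ab}R^{ab}\,dV+\cO(\lambda^{n-6}).
\end{equation}
In four dimensions $C_V\to\chi/(8\pi GT^2)$. The heat capacity of the large black hole is therefore positive for every spherical wall, round or not, and negative for every wall of genus two or more. For a torus that is not flat, the second term makes it positive.

\section{Extensivity of rotating black holes}\label{sec:rot}

Take the wall $-dt^2+\lambda^2\hat\sigma$, and let $v^a$ be a Killing field of $\hat\sigma$ with norm $|v|<1$. We require the horizon generator to be $\xi=\partial_t+\lambda^{-1}v^a\partial_a$, so that the wall stays fixed when the temperature or the rotation is varied. In corotating coordinates the wall has the form \eqref{wall}, with
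\begin{equation}
N^2=1-|v|^2,\qquad A_a=-\frac{v_a}{N^2},\qquad \sigma_{ab}=\hat\sigma_{ab}+\frac{v_av_b}{N^2}.
\end{equation}
The theorem then provides a rotating black hole in this cavity. Write $\Gamma=1/N$ for the Lorentz factor, and $d\hat V=N\,dV$ for the volume element of $\lambda^2\hat\sigma$. Let $E$ be the Brown-York charge of the non-rotating time translation, so that $E_\xi=E-\Omega J$. From (L), (P) and \eqref{S} we obtain, up to $\cO(\lambda^{n-2})$,
\begin{equation}\label{rot}
\begin{aligned}
F&=\int f(\Gamma T)\,d\hat V,& S&=\int\Gamma\,s(\Gamma T)\,d\hat V,\\
\Omega J&=T\int\Gamma^3|v|^2s(\Gamma T)\,d\hat V,\quad& E&=\Omega J+\int e(\Gamma T)\,d\hat V .
\end{aligned}
\end{equation}
For $\ell=0$ we have $e=0$ but $s=1/4G$. Thus $E/\lambda^n$ has a strictly positive limit whenever $v$ is not identically zero: \emph{rotating flat-space black holes on this branch have extensive energy.}

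This also holds in the energy representation. Consider a round wall in $d=4$ with area $V=4\pi r_B^2$ and equatorial speed $v_0=\Omega r_B$. The average of $\Gamma$ over the sphere is $\bar\Gamma(v_0)=\operatorname{artanh}(v_0)/v_0$. Up to terms of order $V^0$, \eqref{rot} becomes
\begin{equation}
F=-\frac{TV}{4G}\bar\Gamma,\qquad S=\frac{V}{4G}\bar\Gamma,\qquad E=\Omega J=\frac{TV}{4G}\,v_0\bar\Gamma'(v_0).
\end{equation}
The map $(T,v_0)\mapsto(\bar\Gamma,T\bar\Gamma')$ is a diffeomorphism from $(0,\infty)\times(0,1)$ onto $(1,\infty)\times(0,\infty)$. We can therefore take $V\to\infty$ at any fixed $S/V>1/4G$ and $J/(r_BV)>0$, and find
\begin{equation}
E(S,V,J)=v_0\frac{J}{r_B}+\cO(V^0),\qquad \frac{\operatorname{artanh}v_0}{v_0}=\frac{4GS}{V}.
\end{equation}
The leading term is homogeneous of degree one in $(S,V,J/r_B)$. It is a flat-space counterpart of \eqref{Eext}, and it has no analog among Schwarzschild black holes, for which $S<V/4G$.

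\section{Discussion}

We have shown that the extensivity of large black holes does not depend on spherical symmetry. For $\Lambda\le0$ it is the leading term of a local expansion, realized by exact solutions for every large stationary wall. This settles, for the large black hole at the classical level, the questions on rotation and on the effective description of finite-size corrections raised in \cite{BV}.

The result also bears on the obstruction to locality suggested there. At fixed temperature, the flat-space free energy is additive up to exponentially small errors, exactly as in AdS. The non-extensive fundamental relation of \cite{BV} is correct, but it probes another regime. For a Schwarzschild black hole, fixing $S/V<1/4G$ fixes $Tr_B$, so the cavity never becomes large compared with the thermal length. Equilibrium thermodynamics on our branch gives no evidence against locality on scales much larger than $1/T$. It does not establish that a local microscopic theory exists.

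Several questions remain. Our uniqueness statement is local, and we have not shown that these solutions dominate all other saddles. We make no claim of stability either. The flat-space heat capacity is negative when $\int R\,dV<0$, and the leading rotating potential $-TV\bar\Gamma/4G$ has an indefinite Hessian in $(T,v_0)$. The proof requires $\xi$ to be timelike on the whole wall, and it gives no explicit value for the minimal size. An extension to charged black holes would require the analog of Appendix~\ref{app} for charged branes.

\appendix

\section{Absence of stationary zero modes}\label{app}

Let $h\propto e^{ik\cdot z}$ be smooth and invariant, with $\cL_b(k)h=0$. We show that $h=0$.

\paragraph{Reduction to a Dirichlet problem.}
The linearized Bianchi identity gives $(\nabla^2-m\ell^2)W=0$, with $W=0$ on the wall. Multiplying by $\overline W$ and integrating over the disc gives $W=0$, so $h$ solves the linearized Einstein equation. The Gauss equation and the last condition in \eqref{bc} then give $(2nk^2+1)\phi=0$. Hence the tangential components of $h$ vanish on the wall.

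It suffices to show that $h=2\nabla_{(\mu}\zeta_{\nu)}$ for a smooth invariant $\zeta\propto e^{ik\cdot z}$ that vanishes on the wall. Indeed, $W=0$ then reads $(\nabla^2-m\ell^2)\zeta=0$, and the same integration gives $\zeta=0$.

Choose $z=z^1$ along $k$, and let $I,J=2,\dots,n$. The perturbed metric has Killing fields $\partial_\theta$ and $\partial_I$, so we can reduce to the $(\rho,z)$ plane. The fiber metric $G_{AB}$, with $A,B\in\{\theta,I\}$, has volume factor $\Phi=uw^{n-1}$ in the background. The three sectors below decouple. Smoothness on the disc means that $h_{\rho a}$ and $h_{\rho\theta}/u^2$ are smooth and odd in $\rho$. The functions $h_{ab}$, $h_{\theta a}/u^2$, $h_{\rho\rho}$ and $h_{\theta\theta}/u^2$ are smooth and even, and the last two agree at $\rho=0$.

\paragraph{Vector modes.}
The Kaluza-Klein potentials are $\mathcal B^A_\alpha=h_{A\alpha}/G_{AA}$, with $\alpha\in\{\rho,z\}$. Their equation states that $\Phi G_{AA}w^{-1}(d\mathcal B^A)_{\rho z}$ is constant. This quantity vanishes at $\rho=0$, so $d\mathcal B^A=0$. Since $\mathcal B^A_z=0$ on the wall, $\mathcal B^A=d\zeta^A$ with $\zeta^A=\int_{\rho_B}^\rho \mathcal B^A_\rho\,d\rho$. These modes are pure gauge.

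\paragraph{Shear modes.}
Let $X$ be a traceless component of $h_{IJ}/w^2$, or let $X=h_{\theta I}/u^2$. It obeys $(\varpi X')'=k^2\varpi w^{-2}X$, with $\varpi=\mu$ in the first case and $\varpi=\mu u^2/w^2$ in the second. Since $\varpi(0)=0$ and $X(\rho_B)=0$, multiplying by $\overline X$ and integrating gives $X=0$.

\paragraph{Scalar modes.}
We set $\delta\Phi=0$ using $\zeta^\rho=-\delta\Phi/(\Phi H)$, which is smooth and vanishes on the wall. We then remove $h_{\rho z}$ with a $\zeta^z$ that vanishes on the wall. To first order the metric is now
\begin{equation}
e^{2\alpha}d\rho^2+w^2e^{2\eta}dz^2+u^2e^{2(n-1)\psi}d\theta^2+w^2e^{-2\psi}dz^Idz^I,
\end{equation}
with $\psi=\eta=0$ on the wall and $\alpha=(n-1)\psi$ at $\rho=0$.

Let $U$ and $\tilde U$ be the logarithms of the radii in the $\theta$ and $I$ directions. In terms of the derivative of the two-dimensional metric, the $\theta\theta$, $II$ and $\rho z$ Einstein equations give
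\begin{equation}
\begin{gathered}
\nabla^2\Phi=nm\ell^2\Phi,\qquad \nabla\cdot\big(\Phi\nabla(U-\tilde U)\big)=0,\\
\nabla_\rho\nabla_z\ln\Phi+\partial_\rho U\,\partial_zU+(n-1)\,\partial_\rho\tilde U\,\partial_z\tilde U=0 .
\end{gathered}
\end{equation}
Their linearizations are
\begin{align}
&H(\eta'-\alpha')=2nm\ell^2\alpha,\label{s1}\\
&n\left[(\mu\psi')'-k^2\mu w^{-2}\psi\right]+\mu D(\eta'-\alpha')=0,\label{s2}\\
&k\,\mathcal C=0,\qquad \mathcal C\equiv H\alpha-(n-1)D\psi .
\end{align}
Thus $\mathcal C=0$ if $k\ne0$. If $k=0$, the radial constraint reads $H\eta'-(n-1)D\psi'=nm\ell^2\alpha$. Together with \eqref{s1} and \eqref{bg} it gives $(\mu\mathcal C)'=0$. At $\rho=0$ we have $\mu\mathcal C=x^n(\alpha-(n-1)\psi)=0$, so again $\mathcal C=0$.

Eliminating $\alpha$ and $\eta$ from \eqref{s2} leaves
\begin{equation}\label{master}
(\mu\psi')'+2(n-1)m\ell^2\,\frac{\mu D^2}{H^2}\,\psi=k^2\mu w^{-2}\psi .
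\end{equation}
The second term has the wrong sign for a direct energy argument, but it can be removed with a positive solution. The function $\psi_0=p/H$ is smooth, even and positive on $[0,\rho_B]$. By \eqref{bg} it satisfies $\psi_0'=-D(1-\psi_0^2)$ and $1-\psi_0^2=(n-1)m\ell^2/H^2$. Since $\mu D$ is constant,
\begin{equation}
(\mu\psi_0')'=2\mu D\,\psi_0\psi_0'=-2(n-1)m\ell^2\,\frac{\mu D^2}{H^2}\,\psi_0 .
\end{equation}
So $\psi_0$ solves \eqref{master} at $k=0$. Writing $\psi=\psi_0X$ turns \eqref{master} into $(\mu\psi_0^2X')'=k^2\mu\psi_0^2w^{-2}X$, with $X(\rho_B)=0$. As for the shear modes, $X=0$. Then $\mathcal C=0$ gives $\alpha=0$, and \eqref{s1} with the boundary condition gives $\eta=0$.

Every sector is therefore removed by a gauge transformation that vanishes on the wall, and $h=0$. \qed

\begin{thebibliography}{99}
\bibitem{BV} S.G.A. Borsboom and M.R. Visser, \emph{Holographic pressure and volume for black holes}, arXiv:2602.05130.
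\bibitem{York} J.W. York, \emph{Black-hole thermodynamics and the Euclidean Einstein action}, Phys. Rev. D 33 (1986) 2092.
\bibitem{BCM} J.D. Brown, J. Creighton and R.B. Mann, \emph{Temperature, energy and heat capacity of asymptotically anti-de Sitter black holes}, Phys. Rev. D 50 (1994) 6394.
\bibitem{AG} M.M. Akbar and G.W. Gibbons, \emph{Ricci-flat metrics with U(1) action and the Dirichlet boundary-value problem in Riemannian quantum gravity and isoperimetric inequalities}, hep-th/0301026.
\bibitem{BV2} S.G.A. Borsboom and M.R. Visser, \emph{Black hole equations of state and response functions}, arXiv:2606.17171.
\bibitem{Zas} O.B. Zaslavskii, \emph{Distorted vacuum black holes in the canonical ensemble}, arXiv:1805.03440.
\bibitem{Quyet} Hoang Van Quyet, \emph{Holographic pressure and extensivity of rotating black holes at finite cutoff}, arXiv:2602.18526.
\bibitem{BSS} B. Banihashemi, E. Shaghoulian and S. Shashi, \emph{Flat space gravity at finite cutoff} (2024).
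\bibitem{RotCBC} \emph{Rotating conformal boundaries in gravity: locality and vanishing Weyl anomalies}, arXiv:2612.11659.
\bibitem{Banerjee} N. Banerjee et al., \emph{Constraints on fluid dynamics from equilibrium partition functions}, arXiv:1203.3544.
\bibitem{Jensen} K. Jensen et al., \emph{Towards hydrodynamics without an entropy current}, Phys. Rev. Lett. 109 (2012) 101601.
\bibitem{BHMR} S. Bhattacharyya, V.E. Hubeny, S. Minwalla and M. Rangamani, \emph{Nonlinear fluid dynamics from gravity}, arXiv:0712.2456.
\bibitem{Brattan} D. Brattan, J. Camps, R. Loganayagam and M. Rangamani, \emph{CFT dual of the AdS Dirichlet problem: Fluid/Gravity on cut-off surfaces}, arXiv:1106.2577.
\bibitem{BKLS} I. Bredberg, C. Keeler, V. Lysov and A. Strominger, \emph{From Navier-Stokes to Einstein}, arXiv:1101.2451.
\bibitem{Compere} G. Comp\`ere, P. McFadden, K. Skenderis and M. Taylor, \emph{The holographic fluid dual to vacuum Einstein gravity}, arXiv:1103.3022.
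\bibitem{BLLM} S. Bhattacharyya, S. Lahiri, R. Loganayagam and S. Minwalla, \emph{Large rotating AdS black holes from fluid mechanics}, arXiv:0708.1770.
\bibitem{MO} A. Meyer and Y. Oz, \emph{Constraints on Rindler hydrodynamics}, arXiv:1304.6305.
\bibitem{Anderson} M.T. Anderson, \emph{On boundary value problems for Einstein metrics}, math/0612647.
\bibitem{Witten} E. Witten, \emph{A note on boundary conditions in Euclidean gravity}, arXiv:1805.11559.
\bibitem{AA} Z. An and M.T. Anderson, \emph{Well-posed geometric boundary data in General Relativity, I: Dirichlet boundary data}, arXiv:2505.07128.
\bibitem{Nirenberg} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953) 337.
\bibitem{AKW} A. Adam, S. Kitchen and T. Wiseman, \emph{A numerical approach to finding general stationary vacuum black holes}, arXiv:1105.6347.
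\bibitem{BMY} J.D. Brown, E.A. Martinez and J.W. York, \emph{Complex Kerr-Newman geometry and black-hole thermodynamics}, Phys. Rev. Lett. 66 (1991) 2281.
\bibitem{BY} J.D. Brown and J.W. York, \emph{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D 47 (1993) 1407; \emph{Microcanonical functional integral for the gravitational field}, ibid. 1420.
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math. 17 (1964) 35.
\bibitem{CT} J.M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. 34 (1973) 251.
\end{thebibliography}

\end{document}
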